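\documentclass[12pt]{article}
\title{Birational geometry of symplectic resolutions of nilpotent orbits: the local case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\SG{{\mathfrak S}}
\def\tS{\tilde S}
\def\cS{{\mathcal S}}
\def\cM{{\mathcal M}}
\def\Exc{\mathrm{Exc}}

\begin{document}
\maketitle

\section{Introduction}

Let $P$ be a parabolic subgroup of a simply connected complex simple Lie group $G$. The Springer map $\mu: Y_P:=T^*(G/P)\to\g$ is generically finite onto the closure of the Richardson orbit $\0$, and its Stein factorization
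$$\pi: Y_P\to X_P$$
is a symplectic resolution. If $\deg\mu=1$, then $X_P$ is the normalization of $\bar\0$. By Fu [Fu 1], all symplectic resolutions of nilpotent orbit closures arise in this way. In this case Namikawa [Na 1, Theorem 4.1] listed the symplectic resolutions of $X_P$, showed that their ample cones are simplicial, and proved that they are connected by Mukai flops of type $A$, $D$, $E_{6,I}$ and $E_{6,II}$. Later work treats Springer maps of higher degree [Fu 2], and $\mathbf Q$-factorial terminalizations of orbits and their coverings ([Na 2], [Fu 3], [LMM], [Na 5]). All these results concern the whole variety, so that $G$ acts on every model.

In this paper we study the analytic germ of $X_P$ at an arbitrary point. Such germs are understood at the generic points of the singular locus of $\bar\0$ [FJLS 1], when $P$ is a Borel subgroup [LNSS], and in type $A$, where they are quiver varieties ([Ma], [BCS]). In general a germ has more resolutions than $X_P$, and marked Dynkin diagrams do not describe them. For instance, the closure of the orbit $A_6+A_1$ of $E_8$ has only one symplectic resolution, but we shall see that its germ at $E_8(a_7)$ has $81$, and that their ample cones are not all simplicial.

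Our main theorem (Theorem 4.1) says that the statement on flops nevertheless holds for every germ, in every simple Lie algebra. If $\deg\mu=1$, any two symplectic resolutions of any germ of $X_P$ are connected by flops which are locally Mukai flops of the same four types. For $P$ arbitrary, only the flops attached to isotropic Grassmannians have to be added. The germ at the origin is the case of [Na 1]. We do not treat orbits which are not Richardson (Remark 4.2).

We first reduce to maximal parabolic subgroups by Poisson deformation, in the spirit of [Na 3] and [BMO]. We then show that a flopping ray which is invisible on $X_P$ is generated by a line of $G/P$. Lines in a cotangent bundle are governed by the dual of the variety of minimal rational tangents. This relation is taken from [OSW] and from Fu and Liu [FL], who used it to study the exceptional divisor of $\pi$. It leaves a short list of exceptional cases, where most of the work lies.

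{\bf Notation}. Resolutions and contractions are projective and birational, and contractions have normal targets. A contraction is {\em small} if it contracts a curve but no divisor. We write $P_i$ for the maximal parabolic subgroups, in Bourbaki's numbering, and $\le$ for the closure order. Dimensions, closure relations, centralizers and fundamental groups of orbits are taken from [C] and [CM].

\section{Slices and Poisson deformations}

Let $x\in X_P$ lie over $e\in\g$, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$. The {\em slice} $S$ at $x$ is the connected component through $x$ of the preimage of $e+\ker\mathrm{ad}f$ in $X_P$. Put $\tS:=\pi^{-1}(S)$ and $F:=\pi^{-1}(x)$. Then $\tS\to S$ is a symplectic resolution. It has a $\C^*$-action which contracts $S$ to $x$ and gives weight $2$ to the symplectic form $\omega$. Near $x$, the map $\pi$ is the product of $\tS\to S$ with a smooth germ.

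Since $R^i\pi_*\0=0$ for $i>0$, line bundles on $\tS$ and line bundles near $F$ are both classified by $H^2(F,\mathbf Z)$. A projective crepant model is the Proj of the section ring of a line bundle. Hence $S$ and the germ $(X_P,x)$ have the same symplectic resolutions, contractions and flops. For the same reason, multiplying a germ with a symplectic resolution by a smooth germ creates no new models. We shall ignore smooth factors.

\begin{Def}
{\rm If $P$ is maximal and $\pi$ is small, the flop of $\pi$ is called a {\em Springer flop}. A flop $Y\to X\leftarrow Y^+$ is {\em locally} of a given type if, near each singular point of $X$ and up to smooth factors, it is analytically isomorphic to a germ of a flop of that type. It is {\em ordinary} if it is locally the flop of $T^*\PP^k$ for some $k\ge2$.}
\end{Def}

By [Na 1, Proposition 3.3], the Springer flops with $\deg\mu=1$ are exactly the Mukai flops of type $A$, $D$, $E_{6,I}$ and $E_{6,II}$. We shall also use the following results.

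(a) A symplectic resolution is semismall. On any subvariety, $\omega$ is generically the pull-back of a form on its image [Ka].

(b) Put $V:=H^2(\tS,\R)$. There are a finite reflection group $W$ acting on $V$ and a finite $W$-stable set of rational hyperplanes, called {\em walls}, with the following properties [Na 4]. The movable cone is a fundamental domain of $W$, and the chambers in it are the ample cones of the symplectic resolutions of $S$. There is a conical deformation $\cS\to V_\C$ of $S$, with an action of $W$, whose class group spans $V$. Each face $\sigma$ of the arrangement defines a small projective model $\cS_\sigma\to\cS$. For the ample cone of a resolution, this model is its universal Poisson deformation, and the fiber over $t$ has period $t$.

(c) A symplectic resolution of an isolated symplectic singularity of dimension $2k\ge4$ is locally the contraction of the zero section of $T^*\PP^k$ ([LL, Theorem 1.1]; see also [CMS]).

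A class in $H_2(\tS,\R)$ is {\em divisorial} if it is a positive multiple of the class of an irreducible curve whose deformations sweep out a divisor. Up to scalars these are the simple coroots of $W$, one for each exceptional divisor. A {\em flopping class} is an equation of a wall which is not a reflecting hyperplane. A point $x'\in S$ has its own slice, whose $H_2$ maps to $H_2(\tS,\R)$. If a small extremal contraction is non-trivial over $x'$, then its ray is spanned by the image of a flopping class at $x'$.

\begin{Lem}
Let $\varphi:Y\to S'$ be a contraction over $S$ of a symplectic resolution $Y$ of $S$. Let $Z_1$ be a component of $\Exc(\varphi)$ of codimension $c$. Then its image in $S$ has codimension $2c$, and $\varphi$ contracts every irreducible compact curve through a general point of $Z_1$. In particular, if $\varphi$ is small and is non-trivial only over $x$, its flop is ordinary.
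\end{Lem}

{\em Proof}. Put $d=\dim S$. In the one-parameter deformation of $Y$ with ample period, all compact curves lie in the central fiber. So rational curves in $Y$ move in families of dimension $\ge d-2$. The variety $Z_1$ is covered by rational curves contracted by $\varphi$. Apply bend-and-break to a covering family of minimal degree [Ko, IV.2.6]. It shows that the general fiber of $\varphi|_{Z_1}$ has dimension $\ge c$.

On the other hand, $\omega|_{Z_1}$ has rank $\ge d-2c$. By (a), the image of $Z_1$ in $S$ has dimension $\ge d-2c$, and the fiber of $Y\to S$ over its general point has dimension $\le c$. Thus a general point of $Z_1$ lies on a single component of this fiber, and $\varphi$ contracts that component. The last assertion follows from (c). \qed

\begin{Lem}
Let $\sigma$ be a face, with complex span $V_\sigma$. Then $\cS_\sigma$ is analytically locally trivial over $V_\sigma$, and the same germs occur in all its fibers over $V_\sigma$. Moreover $(\cS_\sigma)_t=\cS_t$ if $t$ is in the relative interior of $\sigma$, or is general in $V_\sigma$.
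\end{Lem}

{\em Proof}. Using $W$, we may assume that $\sigma$ defines a contraction $\varphi:Y\to S'$ of a resolution. Then $V_\sigma$ is spanned by line bundles on $S'$. Let $U\subset S'$ be an affine open set on which they are trivial. The formal deformation of $\varphi^{-1}(U)$ over $V_\sigma$ has constant period, so it is trivial by [KV]. By Artin approximation, the family is locally trivial along $S'$. The $\C^*$-action moves every point over $V_\sigma$ arbitrarily close to $S'$, which gives the first assertion.

A compact curve over $t$ has degree zero against the period $t$. If $t$ is in the relative interior of $\sigma$, such a curve is contracted in $\cS_\sigma$. Then $(\cS_\sigma)_t\to\cS_t$ is finite, hence an isomorphism. These $t$ are Zariski dense in $V_\sigma$. \qed
\vspace{0.15cm}

Let $\sigma$ be a facet in a flopping wall $H$. By the lemma, the germs of the flop across $\sigma$ are the germs of the flop over $\cS_t$, for general $t\in H_\C$, defined by the two sides of $H$. {\em They therefore depend only on the $W$-orbit of $H$.}

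\begin{Prop}
Let $L$ be a Levi subgroup of $P$, and consider a flop between symplectic resolutions of $S$ with adjacent ample cones. Then there is a Levi subgroup $L'$ of $G$, containing $L$ as a maximal Levi subgroup, with the following property. Let $P'\subset G'$ be the maximal parabolic subgroup defined by $L$ in the relevant simple factor of $L'$. Then each germ of the flop is a germ of the flop of a small contraction $Y'\to T'$, where $Y'$ is a symplectic resolution of a slice $T$ of $X_{P'}$. When $T'=T$, it is a germ of the Springer flop of $P'$.
\end{Prop}

{\em Proof}. Let $H$ be the wall, $\mathfrak z=H^2(G/P,\C)$ the center of $\mathrm{Lie}(L)$, and $\n$ the nil-radical of $\mathrm{Lie}(P)$. The family $G\times^P(\mathfrak z+\n)\to\mathfrak z$ restricts to a Poisson deformation of $\tS$, whose period map is the restriction $\mathfrak z\to V_\C$ (cf. [Na 3], [LNSS]). An ample class of $G/P$ is not in $H$. So the preimage of $H$ in $\mathfrak z$ is a hyperplane. Take a general rational point $\lambda$ of it, and let $L'$ be its centralizer. Either $L'=L$, or $L$ is maximal in $L'$. We have
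$$G\times^P(\lambda+\n)\cong G\times^{L'}T^*(L'/L'\cap P),$$
and the Slodowy slice is transversal to all adjoint orbits. Hence the germs of $\cS_\lambda$ are germs of $X_{P'}$, or are smooth if $L'=L$.

Let $\tau$ be the face containing $\lambda$ in its relative interior, and let $\sigma\supset\tau$ be a facet in $H$. The flop across $\sigma$ takes place over $\cS_\tau$. By Lemma 2.2 for $\tau$, its germs are those of the corresponding flop over $\cS_\lambda$. This proves the first assertion, and shows that $L'\neq L$.

Suppose that $T'=T$ at a point of $\cS_\lambda$. Near this point $\cS_\sigma=\cS$, so all rational classes in $H$ are $\mathbf Q$-Cartier. There the model defined by a class outside $H$ depends only on its side of $H$. Hence one side of the flop is given by the ample class of $G/P$, and it is the Springer resolution. \qed
\vspace{0.15cm}

Note that the contraction $Y'\to T'$ need not be extremal.

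\begin{Lem}
(i) If $\Lambda\subset F$ is a projective Lagrangian submanifold of $\tS$ fixed pointwise by $\C^*$, then $T^*\Lambda$ is an open subset of $\tS$.

(ii) Let $C$ be the connected centralizer of $(e,h,f)$. If $F$ contains a projective orbit $C/Q$ of dimension $\frac12\dim S$, then $\tS\cong T^*(C/Q)$.
\end{Lem}

{\em Proof}. (i): The normal bundle of $\Lambda$ is $T^*\Lambda$, with weight $2$. By the theorem of Bia{\l}ynicki-Birula, the attracting set of $\Lambda$ is open and is isomorphic to this bundle.

(ii): The orbit is a component of $F$, so it is $\C^*$-stable. It is fixed pointwise, since $\C^*$ commutes with $C$. The moment map of $C$ on $\tS$ restricts to the Springer map of the open subset $T^*(C/Q)$. This map is proper, so the subset is also closed. \qed

\section{Maximal parabolic subgroups and lines}

In this section $P$ is maximal. If $\pi$ is not small, it has a unique exceptional divisor $E$. Then $-E$ is $\pi$-ample, and $E$ contains all contracted curves.

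\begin{Prop}
Let $\varphi:Y\to S'$ be a small contraction of a symplectic resolution of a slice $S$ of $X_P$, with $S'\ne S$. If $G=E_8$, assume that $\varphi$ is extremal.

(i) If $G$ is classical, the flop of $\varphi$ is locally a Mukai flop of type $A$ or $D$.

(ii) If $G$ is exceptional, the flop is ordinary, and $G/P$ is one of
$$F_4/P_4,\ E_6/P_3,\ E_6/P_5,\ E_7/P_6,\ E_8/P_3,\ E_8/P_4,\ E_8/P_6.$$
\end{Prop}

The proof occupies the rest of this section. No such $\varphi$ exists if $b_2(F)\le1$, or if $\tS$ has no small extremal contraction. The first condition holds when $e$ is zero or minimal, because then $\mu^{-1}(e)$ is a union of Schubert varieties.
\vspace{0.2cm}

STEP 1: {\em Classical groups}. In type $A$, $F$ is a Grassmannian. Otherwise $G/P$ parametrizes isotropic $m$-planes $U$ in an orthogonal or symplectic space of dimension $N$, and
$$\mu^{-1}(e)=\{U:\ eU=0,\ eU^\perp\subset U\}.$$
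Let $e$ have Jordan type $[3^a,2^b,1^c]$. Write the space as an orthogonal sum $V_3\oplus V'$, where $V_3$ carries the blocks of size $3$. Then $U=e^2V_3\oplus U'$ with $U'\subset V'$. Put $I=eV'$ and $J=\ker(e|_{V'})$. The space $I$ has the non-degenerate form $(ev,ew)\mapsto\langle v,ew\rangle$. Of the two spaces $I$ and $J/I$, one is orthogonal and the other is symplectic.

The conditions on $U'$ say that $U'\subset J$, that its image in $J/I$ is isotropic, and that $U'\cap I$ is coisotropic in $I$. So $\mu^{-1}(e)$ is stratified by affine bundles of rank $ij$ over the products of isotropic Grassmannians
$$IG(i,I)\times IG(j,J/I),\qquad j-i=m-a-b.$$
The strata are paved by affine spaces, so their Poincar\'e polynomials add up. The closed stratum is the one with $ij=0$. We read off that $b_2(F)\le1$, unless the orthogonal factor of the closed stratum is $OG(r,2r+2)$ with $r=|m-a-b|$. In that case $\mu^{-1}(e)$ is connected and $b_2(F)\le2$.

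Assume that $b_2(F)=2$. Let $s$ be the dimension of the symplectic one of $I$ and $J/I$, and put $\kappa=r+s$. Then
$$\begin{array}{lll}
e=[3^{m-\kappa},2^s,1^{2r+2}],&\kappa=3m-N+2&(\mbox{orthogonal case}),\\
e=[3^{m-r-2},2^{2r+2},1^s],&\kappa=N-3m+2&(\mbox{symplectic case}).
\end{array}$$
This does not occur for spinor varieties, where $N=2m$ and $\kappa>m$.

Put $q=N-2m$. With the upper sign in the orthogonal case,
$$2\dim S=(a+b+c)^2+(a+b)^2+a^2-2m^2-q^2\mp(a+c-q).$$
Add two blocks of size $3$ to $e$, and replace $(m,N)$ by $(m+2,N+6)$. This embeds $\tS$ as a closed submanifold of a resolved slice of the same dimension, so it changes neither $\tS$ nor $\kappa$. We may thus assume that $m\ge\kappa+2$. Then the type with $(r,s)=(\kappa,0)$ exists and is $\le e$. There the fiber is $OG(\kappa,2\kappa+2)$ and the slice has dimension $\kappa(\kappa+3)$. By Lemma 2.4, its resolution is $T^*OG(\kappa,2\kappa+2)$.

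Hence our germ is a germ of the affinization of $T^*OG(\kappa,2\kappa+2)$. Since $b_2(F)=2$, $\varphi$ is extremal, and Proposition 2.3 applies. There $G'/P'$ is $\PP^\kappa$ or the spinor variety of $D_\kappa$. All slices of these have $b_2\le1$, so $T'=T$. This proves (i). We record that no flop occurs if $\kappa\le1$, and only flops of $T^*\PP^2$ occur if $\kappa=2$.
\vspace{0.2cm}

STEP 2: {\em Lines}. The fibers of $\pi$ embed in $G/P$. We measure degrees by the ample generator $\0(1)$ of $\mathrm{Pic}(G/P)$, and call a curve of degree one a {\em line}.

\begin{Lem}
Assume that $\pi$ is not small, and let $\varphi$ be a small contraction of $\tS$. Then $\0(-E)=\0(1)$, and $\Exc(\varphi)$ is covered by lines contracted by $\varphi$.
\end{Lem}

{\em Proof}. A component $C$ of a general fiber of $\pi|_E$ is a curve in an ADE configuration. So $E\cdot C\in\{-1,-2\}$ and $\deg C\le2$. A general point $z$ of a component of $\Exc(\varphi)$ lies in $E$, hence on a limit cycle of such curves in $\tS$. By Lemma 2.1, $\varphi$ contracts a component of this cycle through $z$. It does not contract the whole cycle, since it is small. Thus the cycle consists of two lines, and $\deg C=2$. \qed
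\vspace{0.15cm}

Lemmas 2.1 and 3.2 also hold, with the same proofs, for a contraction through which $\varphi$ factors over an \'etale open subset of $S'$.

Let $P$ correspond to a long root, and let $\g=\oplus\g_i$ be its grading. The lines of $G/P$ through the base point form the closed $L$-orbit $\mathcal C\subset\PP(\g_{-1})$ [LM]. The line with direction $v$ lifts to $Y_P$ through $\xi\in\n$ if and only if the component $\xi_1\in\g_1$ vanishes on the affine tangent space of $\mathcal C$ at $v$ ([OSW], [FL]). Thus the lines of $Y_P$ form a smooth irreducible variety $\cM$, a vector bundle over the variety of lines of $G/P$. They sweep out a subvariety $Z$, whose codimension $k$ is that of the dual variety of $\mathcal C$. The lines through a general point of $Z$ sweep out a linear $\PP^k$.

If $k=1$, every line is divisorial, and Lemma 3.2 shows that there is no flop. By [KM], the exceptional cases with $k>1$ are $E_6/P_1$, $E_6/P_6$ and the last six spaces of (ii). For $E_6/P_1$ and $E_6/P_6$, the singular points lie over zero or minimal elements, so there is nothing to prove.

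There are three short root cases. The space $G_2/P_1$ is a quadric and is covered by STEP 1, with $\kappa<0$.

For $F_4/P_3$ we have $\0=F_4(a_3)$. The stabilizer of a general point of $Y_P$ has unipotent identity component, and its component group is a subgroup of $\SG_4$. This subgroup is non-trivial, because the sign character of $\SG_4$ does not occur in Springer's correspondence. So the Picard group of the open orbit is finite and non-zero. Hence $\pi$ is not small and $\0(-E)\ne\0(1)$, and there is no flop.

For $F_4/P_4$, the singular orbits are $0$, $A_1$, $\tilde A_1$ and $A_1+\tilde A_1$, the last of codimension $2$. So $\varphi$ can exist only for $e\in\tilde A_1$, and it is non-trivial only over $x$. Its flop is ordinary by Lemma 2.1.
\vspace{0.15cm}

For the remaining cases we need two more results.

(d) The closures of $A_2$ and $A_2+2A_1$ in $E_6$ are normal [So]. The closures of $A_2+A_1$ in $E_7$, and of $A_4+A_1$, $A_4+2A_1$ and $E_8(a_7)$ in $E_8$, are unibranch ([BS]; see also [AM]). A finite surjection from an irreducible variety onto a unibranch variety is open. In particular, the number of points in a fiber cannot increase under specialization.

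(e) Let $(\0',\0'')$ be $(A_2,3A_1)$ in $E_6$, $(A_2+A_1,4A_1)$ in $E_7$, or one of $(A_4+2A_1,2A_3)$ and $(E_8(a_7),A_4+A_3)$ in $E_8$. Then the normalization of $\bar\0'$ in the universal covering of $\0'$ has a single point over each point of $\0''$, and is smooth there. In the last case, the covering is transversally the quotient of $\mathfrak h_4\otimes\C^2$ by $\SG_5$, where $\mathfrak h_n$ is the reflection representation of $\SG_{n+1}$. The stabilizer over $A_5+A_1$ is $\SG_3\times\SG_2$ ([FJLS 2], [JLSY]).
\vspace{0.2cm}

STEP 3: {\em $E_6/P_3$ and $E_6/P_5$}. Here $\0=A_2+2A_1$, $k=2$, and $\n=\g_1\oplus\g_2$ with $\g_1=\C^2\otimes\wedge^2\C^5$. We have $\xi\notin Z$ exactly when the pencil $\xi_1$ has constant rank $4$. Such pencils form one $L$-orbit and satisfy $[\g_1,\xi_1]=\g_2$. So $Y_P\setminus Z$ is one orbit, and $Z=\Exc(\pi)$.

Over $A_2+A_1$ we have $F=\PP^2$, and $Z$ is smooth. Let $e\in A_2$. Its reductive centralizer is $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, and its component group exchanges the factors. Comparing dimensions gives $S=e+\bar\0_{\min}\times\bar\0_{\min}$. So $\tS=T^*\PP^2\times T^*\PP^2$, and the flop of $\varphi$ is ordinary.

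In all other cases $e\le3A_1$, and we claim that $b_2(F)=1$. By Lemma 2.1, each extremal ray of $\tS$ contains a line. It therefore suffices to show that the connected set $Z\cap\tS$ is irreducible. If it is not, each component meets another one in codimension $\le4$. By (a), a general point of the intersection lies over an orbit of codimension $\le8$, hence over $A_2$. The two branches of $Z$ over $A_2$ form the universal covering of this orbit. By (d) and (e), its restriction to $S$ is connected. So all these branches belong to one component, a contradiction.
\vspace{0.2cm}

STEP 4: {\em Homogeneous slices in $E_7$ and $E_8$}. In the four remaining cases $\pi_1(\0)=1$. So $\deg\mu=1$, and $\pi$ is not small by [Na 1, Proposition 3.3]. We shall verify the following table. In it, $\bar\0'=\mu(Z)$, and the last column is the resolved slice at a point over $e_0$.
$$\begin{array}{c|c|c|c|c|c}
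G/P&\0&k&\0'&e_0&\tS\\ \hline
E_7/P_6&2A_2&4&A_2+A_1&A_2&T^*Fl(1,5;6)\\
E_8/P_3&A_4+A_2+A_1&2&A_4+2A_1&A_4&T^*Fl(2,3;5)\\
E_8/P_6&A_4+A_2&3&A_4+A_1&A_4&T^*Fl(1,4;5)\\
E_8/P_4&A_6+A_1&2&E_8(a_7)&D_4&T^*(F_4/Q)
\end{array}$$
Here $Q$ has a Levi factor of type $A_1+\tilde A_1$. The listed orbit $\0'$ has codimension $2k$, and $\mu(Z)$ has codimension $\ge2k$. So to identify $\mu(Z)$ it suffices to find a line over $\0'$. Let $\hat\cM\to\bar\0'$ be the finite part of the Stein factorization of $\cM\to\bar\0'$. We call its points {\em families}. All lines of a family have the same class.

In the first three rows, the reductive centralizer of $e_0$ is $\mathfrak{sl}_6$, $\mathfrak{sl}_5$, $\mathfrak{sl}_5$ respectively. Let $\0_1$ be its orbit $[3,1^3]$, $[3,2]$, $[3,1^2]$. Then $e_0+\0_1\subset\0$, and $\dim\0_1=18,16,14$ is the dimension of the slice. So $e_0+\bar\0_1$ is a slice. Among its three resolutions, $-E$ is ample on the one in the table. This resolution has two flopping rays. By Lemma 3.2 they are spanned by lines $\ell,\ell'$. These lie over $\0'$, and $\ell+\ell'$ is divisorial. As $\pi_1(\0')=\SG_2$, the space $\hat\cM$ is given by the universal covering of $\0'$. By Proposition 2.3, the flops of all germs of these slices are ordinary.

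For the last row we use the standard coordinates on the roots of $E_8$. Let $e_0$ be the sum of the simple root vectors of the $D_4$ on the first four coordinates. Its reductive centralizer is $F_4$, with the last four coordinates as Cartan subalgebra. Put
$$\nu=(\nu_0,\nu_1)=(4,2,1,0;\ 2,2,1,0).$$
Exactly $28$ roots are orthogonal to $\nu$, of which $12$ are integral and $16$ are half-integral. The only Levi type with $28$ roots is $A_4+A_2+A_1$. So the parabolic subalgebra $\mathfrak p_\nu$ is a point of $G/P_4$. It lies in $\mu^{-1}(e_0)$, since $\nu_0$ is strictly dominant.

A long root vector of $F_4$ is a root vector of $E_8$. A short root vector of weight $\beta$ is a combination, with non-zero coefficients, of the two root vectors of weights $(\pm\gamma,\beta)$. Here $\pm\gamma$ are the weights of an $8$-dimensional representation of $D_4$ which are orthogonal to $(3,2,1,0)$. If $\beta$ is integral, then $\langle\nu_0,\gamma\rangle=0$. Otherwise $\langle\nu_0,\gamma\rangle=\pm\frac12$ and $\langle\nu_1,\beta\rangle\in\frac12+\mathbf Z$. In every case the root vector lies in $\mathfrak p_\nu$ if and only if $\langle\nu_1,\beta\rangle\ge0$. So the orbit of $\mathfrak p_\nu$ is $F_4/Q$. Its dimension is $22=\frac12(212-168)$, and Lemma 2.4 applies.

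For $F_4/Q$, the spaces $G'/P'$ of Proposition 2.3 are $\PP^2$, the Grassmannian $OG(2,7)$ with $\kappa=1$, and the symplectic Grassmannian $IG(2,6)$ with $\kappa=2$. The Springer maps of the last two are birational and not small. By STEP 1, all flops of germs of this slice are locally flops of $T^*\PP^2$.

\begin{Lem}
Let $G/P=E_8/P_4$ and $e\in E_8(a_7)$. There are ten families over $e$. They lie in one fiber $F$, and $\pi_1(\0')=\SG_5$ permutes them as it permutes the pairs in $\{1,\dots,5\}$. The space $H_2(F,\R)$ has a basis of divisorial conics $C_1,\dots,C_5$, and the classes of the families are
$$\ell_{ij}=\tfrac12(C_1+\dots+C_5)-C_i-C_j.$$
The slice is $\C^4/(Q_8\times_{\mathbf Z/2}D_8)$, and its flopping classes are the multiples of $\pm C_1\pm\dots\pm C_5$.
\end{Lem}

{\em Proof}. The element $e$ is even, with Jacobson--Morozov parabolic $P_5$. It is a general element of the first graded piece $\C^4\otimes\wedge^2\C^5$. The points of $G/P_4$ incident to $P_5$ form $Gr(2,5)$, and they are fixed by $\C^*$. Among them, $\mu^{-1}(e)$ is cut out by the four Pl\"ucker hyperplanes given by $e$. This is an anticanonically embedded quintic del Pezzo surface $\Delta$. As $\dim S=4$, Lemma 2.4 gives an open subset $T^*\Delta\subset\tS$.

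The ten lines of $\Delta$ have distinct classes in $\tS$. The reductive centralizer $\SG_5$ preserves $\Delta$ and is transitive on the families. So there are exactly ten families, and $\SG_5=\mathrm{Aut}(\Delta)$. Let $C_i$ be the fibers of the five conic bundles $\Delta\to\PP^1$. They are divisorial, because the pull-back of $T^*\PP^1$ is a divisor in $T^*\Delta$. The formula for $\ell_{ij}$ holds on $\Delta$.

Since $\deg C_i=2$, we have $E\cdot C_i=-2$. So $X_P$ has singularities of type $A_1$ in codimension $2$. Hence, in any slice, each component of $E$ has degree zero on the conics of the other components.

Suppose that $E\cap\tS$ has a sixth component $E'$. It has degree zero on all lines and on all curves in $\Delta$. By Lemma 3.2, $-E'$ is nef, so $E'\supset F$. Then a general point of $\Delta$ lies on a limit of conics of $E'$. This limit consists of lines or is contained in $\Delta$, and so it has degree zero against $E'$. This is absurd. Thus $b_2(F)=5$, and $\tS\setminus T^*\Delta$ contains no divisor.

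It follows that $S$ is the affinization of $T^*\Delta$. Now $\Delta$ is the moduli space of equilateral pentagons, so $T^*\Delta$ is also open in the corresponding hyperpolygon space, which again has $b_2=5$. The last assertion is therefore the description of the affine hyperpolygon space and its walls given in [BCRSW]. \qed
\vspace{0.15cm}

This completes the table. By (d), $\hat\cM\to\bar\0'$ is open. Hence all families over a given $e\in\bar\0'$ lie over one point of $X_P$. By Lemma 3.2, only the slice at this point can have a flop, and from now on $x$ is this point. If $e\ge e_0$, then $x$ is conjugate to a point of the slice in the table, and we are done. If there is only one family over $e$, its class is divisorial, since $\ell+\ell'$ and $\ell_{12}+\ell_{34}=C_5$ are divisorial. In that case there is no flop.

For $E_7/P_6$, every $e\in\bar\0'$ satisfies $e\ge A_2$ or $e\le4A_1$. For $E_8/P_3$, it satisfies $e\ge A_4$ or $e\le2A_3$. So (d) and (e) finish these two cases.
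\vspace{0.2cm}

STEP 5: {\em Flops of lines for $E_8/P_6$ and $E_8/P_4$}. In both cases $\mathcal C=\mathcal C_1\times\PP^2$, where $\mathcal C_1$ is the spinor tenfold or $\PP^1\times\PP^4$. So $\xi_1$ is a linear map from $\C^3$ to a space $N$ of dimension $16$ or $10$. Let $K\subset N$ be the cone over the dual variety of $\mathcal C_1$. It consists of the pure spinors, or of the matrices of rank $\le1$. It has codimension $k+2$, is smooth outside $0$, is cut out by quadrics, and satisfies $K+K=N$.

For $y=[g,\xi]\in Y_P$, let $\Sigma_y\subset\PP^2$ be the subscheme defined by $\xi_1(u)\in K$. The lines through $y$ map onto $\Sigma_y$ with connected fibers. If $\xi_1(u)\neq0$, the fiber over $u$ is the section of a contact space $\PP^{k+1}\subset\mathcal C_1$ by two linear forms. If $\xi_1(u)=0$, it is such a section of $\mathcal C_1$. Let $\ell_u$ be the class of these lines.

\begin{Lem}
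(i) If $\Sigma_y$ contains a subscheme $\tau$ of length two with cycle $u+u'$, then $\ell_u+\ell_{u'}$ is divisorial in the slice at $\pi(y)$.

(ii) Every small extremal contraction $\varphi$ of $\tS$ contracts a $\PP^k$-bundle of codimension $k$ to its base. Its flop is ordinary.
\end{Lem}

{\em Proof}. (i): Let $D$ be the variety of pairs $(y,\tau)$. The pairs with $\tau$ reduced form an irreducible set of dimension $\dim Y_P-2k$. This set is dense in $D$, because every Zariski tangent vector of $K$ is a limit of secants; at the vertex this follows from $K+K=N$. By STEP 4, over a point of $\0'$ there are two lines of different families which meet and whose sum is divisorial. (For $P_6$, the fiber consists of two copies of $\PP^3$ meeting in a point.) They give a point of $D$ whose $G$-orbit has dimension at least $\dim\0'=\dim D$. This orbit is dense, and (i) follows by specialization.

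(ii): Consider the pairs $(y,u)$ with $y\in\tS$ and $u\in\Sigma_y$. Those for which $\ell_u$ is in the ray of $\varphi$ form an open and closed subscheme $Z_\varphi$. By (i), no fiber of $Z_\varphi\to\tS$ contains a subscheme of length two. So this map is a closed immersion, and $\xi_1(u)\ne0$ on $Z_\varphi$. Thus $Z_\varphi$ is a submanifold of codimension $k$. It equals $\Exc(\varphi)$ by Lemma 3.2.

By (a), the kernel of $\omega|_{Z_\varphi}$ is a foliation of rank $k$. The general lines of the ray are tangent to it, and hence all of them are. Through every point these lines sweep out a linear space of dimension $\ge k$, which must be the leaf. So $Z_\varphi$ is a $\PP^k$-bundle over a symplectic manifold $B$, projective over $S$.

Let $F'$ be a non-trivial fiber of $\varphi$. Choose an \'etale neighborhood $U$ of its image, such that $Z_\varphi$ is connected over $U$ and all classes in $H^2(F',\mathbf Z)$ come from line bundles on $\varphi^{-1}(U)$. By Lemma 3.2, each extremal ray over $U$ contains a line, and all these lines are algebraically equivalent. Hence $b_2(F')=1$, and $F'$ is a single leaf. The flop is then Mukai's elementary transformation, which is ordinary. \qed
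\vspace{0.15cm}

We now finish $E_8/P_6$. The pairs with $\tau$ non-reduced form a divisor in $D$. Its image in $Y_P$ has dimension $187$, since a general plane through a general tangent line of $\PP(K)$ meets $\PP(K)$ in a finite scheme. By (a), a general point of this image lies over an orbit of dimension $\ge2\cdot187-194=180$. There the two families come together, and their class is divisorial. This excludes $A_4$ and $A_4+A_1$, so the orbit is $D_4(a_1)+A_2$ or $A_3+A_2+A_1$. By (d), there is only one family over each $e\le A_3+A_2+A_1$.

Only $e\in D_4(a_1)+A_2$ is left. The other points of $S$ with flops lie over $A_4+A_1$. They are the minimal nilpotent elements for $T^*Fl(1,4;5)$, where the flopping classes are $\ell$ and $\ell'$. So the flop at any wall other than $\ell^\perp$ and $\ell'^\perp$ is ordinary by Lemma 2.1. Suppose that $\ell^\perp$ meets the interior of the movable cone. Then $\ell$ is not in the cone spanned by the divisorial classes. The Mori cone of $\tS$ is spanned by $\ell$, $\ell'$ and divisorial classes, and $\ell+\ell'$ is divisorial. So $\ell$ is extremal, and Lemma 3.4 applies. The same holds for $\ell'$.
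\vspace{0.2cm}

STEP 6: {\em $E_8/P_4$}. Every $e\le E_8(a_7)$ satisfies $e\ge D_4$ or $e\le A_4+A_3$, or else lies in $A_5+A_1$ or $A_5$. The first two cases are settled by STEP 4 and (e). Call a class {\em old} if it is a multiple of the image of one of the classes $\pm C_1\pm\dots\pm C_5$ of Lemma 3.3. For $e\ge D_4$ all flopping classes are old. Indeed, the flops are those of $T^*\PP^2$, so by Lemma 2.1 they are non-trivial over $E_8(a_7)$.

Let $e$ be in $A_5+A_1$ or $A_5$. By (e), the local monodromy contains $\SG_3\times\SG_2$. So in $\tS$ we have $C_1=C_2=C_3=:\alpha$ and $C_4=C_5=:\beta$. The classes of lines are
$$\ell=\ell_{45}=\tfrac32\alpha-\beta,\qquad \ell'=\ell_{12}=\beta-\tfrac12\alpha,\qquad \ell_{14}=\tfrac12\alpha.$$
If $\alpha=\beta$, there is no flop. Otherwise $\alpha$ and $\beta$ are independent. The Mori cone of $\tS$ is then simplicial, spanned by $\ell$, $\ell'$ and the conics of any further components of $E$. The reflection in such a conic fixes the other generators. A flopping class and all its $W$-conjugates lie, up to sign, in the Mori cone. It follows that all flopping classes lie in the plane spanned by $\alpha$ and $\beta$. The old ones are multiples of conjugates of $\ell$ or $\ell'$, and their flops are ordinary by Lemma 3.4.

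We claim that {\em for $e\in A_5+A_1$ all flopping classes are old}. Suppose not. Then, after the flop of $\ell$ or $\ell'$, we reach a resolution $\tS^+$ with a flopping extremal ray $R$ which is not old. Its contraction is non-trivial only over $x$. As $\dim S=10$, its exceptional locus is a disjoint union of copies of $\PP^5$. Let $\Pi$ be one of them, and let $Z^+\to B$ be the flopped $\PP^2$-bundle.

If $\Pi$ does not meet $Z^+$, it is a component of $F$. As in Lemma 3.2, it then contains a line or a divisorial conic, contrary to the choice of $R$. So $\Pi\cap Z^+$ has an irreducible component $\Gamma$, which has dimension $\ge3$. The map $\Gamma\to B$ is finite, since $R$ does not contain the flopped lines.

The manifold $B$ is a symplectic resolution of the slice of $\hat\cM$ at the flopped family. By (e), this slice is the quotient of $(\mathfrak h_2\oplus\mathfrak h_1)\otimes\C^2$ by $\SG_2\times\SG_2$ for $\ell'$, and by $\SG_3\times\SG_2$ for $\ell$. These quotients have unique symplectic resolutions [FN]. In the first case $B=\C^2\times T^*\PP^1\times T^*\PP^1$, which contains no compact threefold. So we are in the second case, and $B$ is the product of $T^*\PP^1$ with the centered Hilbert scheme of three points in the plane. Then $\Gamma$ maps onto $\Theta\times\PP^1$, where the punctual Hilbert scheme $\Theta$ is the cone over a twisted cubic.

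For $p\in\Theta$, restrict $Z^+$ to $\{p\}\times\PP^1$. The cone of curves of this $\PP^2$-bundle is spanned by a line in a fiber and a minimal section. Since $R$ is extremal, the curves of $\Gamma$ in this bundle are minimal sections, and all minimal sections lie in $R$. There is only one such section, for otherwise their union would contain lines in the fibers. So $\Gamma\to\Theta\times\PP^1$ is finite of degree one, hence an isomorphism.

We have embedded $\Theta\times\PP^1$ in $\PP^5$. The vertex $v$ of $\Theta$ has embedding dimension $4$. Along $\{v\}\times\PP^1$, the differential of the embedding therefore gives
$$T_{\PP^5}|_{\{v\}\times\PP^1}\cong\0^{\oplus4}\oplus\0(2).$$
This contradicts the ampleness of $T_{\PP^5}$, and the claim is proved.

Finally let $e\in A_5$. Every other point of $S$ with flops lies over $A_5+A_1$ or over an orbit $\ge D_4$. So a small extremal contraction whose ray is not old is non-trivial only over $x$, and its flop is ordinary by Lemma 2.1. This completes the proof of Proposition 3.1. \qed

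\section{Main Theorem}

\begin{Thm}
Let $P$ be any parabolic subgroup of a complex simple Lie group $G$, and let $x$ be any point of $X_P$. Then the following hold.

(i) Any two symplectic resolutions of the germ $(X_P,x)$ are connected by a finite sequence of flops of extremal rays. Every such flop is locally a Springer flop.

(ii) Assume that $\mu:T^*(G/P)\to\bar\0$ is a Springer resolution. Then every such flop is locally a Mukai flop of type $A$, $D$, $E_{6,I}$ or $E_{6,II}$.

(iii) Assume that $G$ is exceptional and $P$ is maximal. Then such a flop is ordinary, unless it is the restriction of the flop of $\pi$. If $G/P$ is not one of the seven spaces of Proposition 3.1 (ii), every symplectic resolution of $(X_P,x)$ is the restriction of a symplectic resolution of $X_P$.
\end{Thm}

{\em Proof}. Replace the germ by the slice $S$. By (b), the ample cones subdivide the movable cone into finitely many chambers, so the resolutions are connected by flops of extremal rays. Take such a flop, with contraction $Y\to S'$.

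Let $P$ be maximal. If $S'=S$, then $b_2(F)=1$ and $\pi$ is small, and the flop is the restriction of the Springer flop. Otherwise Proposition 3.1 applies. This gives (i) and (iii) for maximal $P$.

Let $P$ be non-maximal, and take $G'$, $P'$ and $Y'\to T'$ as in Proposition 2.3. Then $L'\ne G$, so $G'$ is not $E_8$. If $T'=T$, we have a germ of the Springer flop of $P'$. If $T'\ne T$, Proposition 3.1 gives a germ of a Mukai flop of type $A$ or $D$. This proves (i).

For (ii), recall that the degree of the Springer map depends only on the Levi subgroup [BM]. To compute it, we may assume that $P$ lies in a parabolic subgroup with Levi subgroup $L'$. Then $\mu$ factors through a locally trivial family of Springer maps of $P'$ [Na 1, proof of Proposition 4.5]. So the Springer map of $P'$ has degree one. If it is small, its flop is one of the four Mukai flops by [Na 1, Proposition 3.3]. \qed

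\begin{Rque}
{\rm A germ of the normalized closure of an orbit which is not Richardson can also have a symplectic resolution. It is natural to expect that (ii) holds for these germs too, but we have not proved this. Our proof uses the smooth variety $Y_P$, and would have to be adapted to singular $\mathbf Q$-factorial terminalizations.}
\end{Rque}

\begin{Exam}
{\rm The closure of $A_2+2A_1$ in $E_6$ has two symplectic resolutions, which form the Mukai flop of type $E_{6,II}$. By STEP 3, its germ at $A_2$ has four. There the flop of type $E_{6,II}$ is the composite of two ordinary flops.}
\end{Exam}

\begin{Exam}
{\rm The closure of $2A_2$ in $E_7$ has only the resolution $T^*(E_7/P_6)$. By STEP 4, its slice at $A_2$ is the closure of $[3,1^3]$ in $\mathfrak{sl}_6$. This slice has three symplectic resolutions, joined by two families of flops of $T^*\PP^4$.}
\end{Exam}

\begin{Exam}
{\rm The closure of $A_6+A_1$ in $E_8$ has only the resolution $T^*(E_8/P_4)$. By Lemma 3.3, its slice at $E_8(a_7)$ is $\C^4/(Q_8\times_{\mathbf Z/2}D_8)$, which has $81$ symplectic resolutions (see [BCRSW]). The ample cone of the restricted Springer resolution is that of the quintic del Pezzo surface. It has dimension five and ten facets. Thus the classification of resolutions and the simpliciality of ample cones in [Na 1, Theorem 4.1] both fail for germs.}
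\end{Exam}

\end{document}
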